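\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}_\epsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fR}{f_{\mathcal{R}}}
\newcommand{\fI}{f_{\mathcal{I}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Ginzburg-Landau Spiral Waves in Circular and Spherical\\ Geometries of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the principal $m$-armed vortices on a compact surface of revolution continue to a unique smooth family of solutions of the complex Ginzburg-Landau equation, over a set of parameters that does not depend on the size of the surface. For the cubic equation this set is an unbounded neighborhood of the diagonal. On all of it we classify vortices, frozen spirals, and rotating spirals, and we show that the number of turns of a spiral grows in proportion to the size. The restriction on the parameters cannot be removed: on large disks with Neumann boundary conditions the family has no continuous extension to the whole parameter plane.
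\end{abstract}

\noindent\textbf{Key words.} complex Ginzburg-Landau equation, $m$-armed spiral waves, large domains, uniqueness.

\noindent\textbf{AMS subject classifications.} 35Q56, 35B36, 34B16

\section{Introduction}

This paper asks how far Ginzburg-Landau vortices on a bounded surface can be continued to spiral waves, and whether the answer depends on the size of the surface.

\subsection{Literature review}

The basic model is the cubic equation
\begin{equation}\label{cubic}
\partial_t\Psi=\frac1\lambda(1+i\eta)\Delta\Psi+(1-|\Psi|^2-i\beta|\Psi|^2)\Psi .
\end{equation}
On a fixed surface, $\sqrt\lambda$ measures the size of the surface in units of the vortex core.

On the plane, spiral waves with small twist $(\beta-\eta)/(1+\eta\beta)$ go back to \cite{Gr,Ha,KH}. Their asymptotic wavenumber is exponentially small in the twist, as predicted in \cite{Ha} and proved in \cite{ABS}.

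On the disk with Neumann boundary conditions, existence was studied by shooting in \cite{PET,Ts}. The closest earlier work is that of Dai \cite{Da}, who treated surfaces of revolution, Robin boundary conditions, and general kinetics. He showed that the real equation has a positive vortex for every $\lambda$ above the principal eigenvalue. For each such $\lambda$ he found a number $\epsilon=\epsilon(\lambda)>0$ such that the vortex continues to $|\eta|,|\beta|<\epsilon$, and in this square he located the curve of frozen spirals. Dai and Lappicy \cite{DL} considered the sign-changing vortices, again with $\epsilon$ depending on $\lambda$.

Two other approaches reach large domains. Equivariant degree theory gives unbounded branches on the Neumann disk, for any $\eta$ and for nonlinearities of sublinear growth; see \cite{GGK} and also \cite{Gh}. It gives neither uniqueness nor the type of pattern. Sandstede and Scheel \cite{SS} construct spirals on sufficiently large disks by gluing, assuming a transverse planar spiral and a nondegenerate boundary sink. Formal asymptotics on large bounded domains can be found in \cite{ACW}.

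These results leave two questions about the family in \cite{Da}. Can $\epsilon$ be chosen independently of $\lambda$? Can one even take $\epsilon=\infty$? We show that the first answer is yes and that the second is, in general, no.

\subsection{Main results}

We use the setting of \cite{Da}. Let $\M$ be a compact surface of revolution of class $C^{2,\nu}$ with metric $ds^2+a(s)^2d\varphi^2$, $s\in[0,s_*]$. Thus $a(0)=0$, $a'(0)=1$, $|a'|\le1$, and $a>0$ on $(0,s_*)$. In the \emph{spherical geometry} $a(s_*)=0$ and $a'(s_*)=-1$. In the \emph{circular geometry} $a(s_*)>0$, and we impose $\alpha_1\Psi+\alpha_2\partial_s\Psi=0$ at $s=s_*$, with $\alpha_1,\alpha_2\ge0$ not both zero. The zeros of $a$ are called \emph{tips}. Consider
\[
\partial_t\Psi=\frac1\lambda(1+i\eta)\Delta_\M\Psi+f(|\Psi|^2,\bb)\Psi,\qquad f=\fR+i\fI\in C^3([0,\infty)\times\R^l,\C).
\]
Put $g=\fR(\cdot,\mathbf 0)$. We assume the following.
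\begin{itemize}
\item[\textbf{(A1)}] $g(0)=1$, $g(1)=0$, $g<0$ on $(1,\infty)$, and $\fI(\cdot,\mathbf0)=0$.
\item[\textbf{(A2)}] $g'(0)<0$, and $g'\le0$ on $(0,1)$.
\item[\textbf{(A3)}] $g'(1)<0$.
\end{itemize}
Up to a rescaling of $\Psi$, (A1--A2) are the assumptions of \cite{Da}. The assumption (A3) holds for \eqref{cubic}, and Theorem \ref{thm-opt} shows that it cannot be dropped.

Fix $m\ge1$. The Ansatz $\Psi=e^{-i\Omega t}\psi$ with $\psi=u(s)e^{im\varphi}$ leads to
\begin{equation}\label{main}
(1+i\eta)\Delta_m\psi+i\lambda\Omega\psi+\lambda f(|\psi|^2,\bb)\psi=0
\end{equation}
for $(\Omega,\psi)\in\R\times H^2(\M,\C)$. Here $\Delta_m$ is the restriction of $\Delta_\M$ to functions of this form. Let $\lambda_0^m>0$ be the principal eigenvalue of $-\Delta_m$. Write $u=Ae^{ip}$. A solution is a \emph{vortex} if $\partial_sp\equiv0$ and a \emph{spiral} otherwise. It is \emph{frozen} if $\Omega=0$ and \emph{rotating} otherwise.

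We use one result from \cite[Section 3]{Da}: under (A1--A2), for $(\eta,\bb)=(0,\mathbf0)$ and each $\lambda>\lambda_0^m$ there is a solution with $\Omega=0$ and $0<u\le1$ on $(0,s_*)$. We call it the \emph{principal vortex}.

Fix $L\ge2$, as large as we like. A solution of \eqref{main} is called \emph{principal} if
\[
0<|u|^2\le L\quad\text{and}\quad|\partial_sp|\le L\sqrt\lambda\qquad\text{on }(0,s_*).
\]
No closeness to the principal vortex is required. Put
\[
h(y)=\frac{\fI(y,\bb)-\eta\fR(y,\bb)}{\sqrt{1+\eta^2}},
\]
and let $\U$ be the connected component of the origin in the open set
\[
\big\{(\eta,\bb):\ \|\fR(\cdot,\bb)-g\|_{C^1[0,L]}+\|h'\|_{C^0[0,L]}<\epsilon\big\}.
\]

\begin{theorem}[general kinetics]\label{thm-gen}
Assume \textup{(A1--A3)}. There is an $\epsilon>0$, independent of $\lambda$, such that the following statements hold for all $(\eta,\bb)\in\U$ and all $\lambda>0$.
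\begin{itemize}
\item[(i)] Equation \eqref{main} has a principal solution if and only if $\lambda\fR(0,\bb)>\lambda_0^m$. The pair $(\Omega,\psi)$ is unique up to the gauge symmetry $\psi\mapsto e^{i\vartheta}\psi$. In a suitable gauge it is a $C^3$ function of $(\lambda,\eta,\bb)$, and it is real analytic if $f$ is.
\item[(ii)] Its frequency satisfies $\partial_\eta\Omega>0$.
\item[(iii)] It is a vortex if and only if $\fI(\cdot,\bb)-\eta\fR(\cdot,\bb)$ is constant on $[0,\max|u|^2]$.
\end{itemize}
In particular, $\U$ contains a box $|\eta|,|\bb|<\epsilon_0$ independent of $\lambda$. For each $\bb$ in this box and each $\lambda>\lambda_0^m/\fR(0,\bb)$, all but at most two values $\eta\in(-\epsilon_0,\epsilon_0)$ give a rotating spiral.
\end{theorem}

\begin{theorem}[cubic kinetics]\label{thm-cub}
Let $f(y,\beta)=1-y-i\beta y$, so that
\[
\U=\big\{(\eta,\beta)\in\R^2:\ |\beta-\eta|<\epsilon\sqrt{1+\eta^2}\big\}.
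\]
The principal solutions, which exist for all $\lambda>\lambda_0^m$ and $(\eta,\beta)\in\U$, have the following properties.
\begin{itemize}
\item[(i)] They are spirals exactly when $\eta\ne\beta$, and $\partial_\beta\Omega>0$. For each $\lambda$ the set $\{\Omega=0\}$ is the graph of a strictly decreasing analytic function $\eta=\widetilde\eta_\lambda(\beta)$. This graph passes through the origin and meets each curve $\beta-\eta=\sigma\sqrt{1+\eta^2}$, $|\sigma|<\epsilon$, exactly once.
\item[(ii)] For each $(\eta,\beta)\in\U$ with $\eta\ne\beta$ there are $c_1,c_2>0$ such that
\[
c_1\sqrt\lambda\le\max p-\min p\le c_2\sqrt\lambda\qquad\text{for all large }\lambda .
\]
\end{itemize}
\end{theorem}

By (ii), the arms make arbitrarily many turns at fixed, arbitrarily small parameters. So the family is not uniformly close to the vortices, and the strongly twisted spirals asked for in \cite[Section 6]{Da} occur without large parameters.

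For fixed $\lambda>\lambda_0^m$, a \emph{continuation} over a connected set of parameters containing the origin is a family of nontrivial solutions of \eqref{main} that is continuous with values in $\R\times(H^2/S^1)$ and equals the principal vortex at the origin. Its members need not be principal.

\begin{theorem}[limits of continuation]\label{thm-opt}\leavevmode
\begin{itemize}
\item[(i)] There is a smooth $f$ satisfying \textup{(A1--A2)} and $f(0,\bb)\equiv1$ with the following property. Given any neighborhood of the origin, no continuation over it exists when $\lambda$ is sufficiently large.
\item[(ii)] Let $f$ be cubic. Consider a circular geometry with $a'\ge0$, such as the disk or the hemisphere, with Neumann boundary conditions. For every sufficiently large $\lambda$ there is no continuation over $\R^2$.
\end{itemize}
\end{theorem}

\begin{remark}
On the round sphere the principal solutions are even about the equator, by uniqueness. An analytic continuation over $\R^2$ would stay even and would restrict to the Neumann hemisphere. Hence none exists for large $\lambda$.
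\end{remark}

\subsection{Idea of proof}

The implicit function theorem at the vortex gives no uniform neighborhood, because the spectral gap of the phase equation closes as $\lambda\to\infty$. We never estimate the inverse of the full linearization.

\paragraph{Step 1: uniform estimates.} Away from the ends of the interval, the amplitude is determined by the phase flux $j$ up to a controlled error. So $j$ almost solves a scalar first-order equation. It vanishes at both ends and must cross each level in both directions. Comparing the two crossings bounds $j$ independently of the length of the interval.

\paragraph{Step 2: continuation arguments.} A Riccati change of variables, a standard device for systems with a dichotomy, reduces the linearized phase equation exactly to a scalar one. Its integrating factor is positive, so every principal solution is nondegenerate. The principal solutions therefore form a covering of the parameter set, and we count the sheets at the origin.

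\paragraph{Step 3: types of pattern.} The same integrating factor represents the derivatives of $\Omega$ as averages, whose signs we determine.

\paragraph{Step 4: limits of continuation.} A continuation over $\R^2$ would lead from the vortex to a boundary spike of the focusing real equation. Along a second path the spike continues as the pulse of Hocking and Stewartson \cite{HS} and Pereira and Stenflo \cite{PS}. It returns to $\U$ as a solution that is not principal, which is impossible.

\medskip
Section \ref{sec-prep} contains preliminary estimates. The four steps occupy Sections \ref{sec-est}--\ref{sec-opt}, and Section \ref{sec-disc} lists what remains open.

\section{Preparation}\label{sec-prep}

In Sections \ref{sec-prep}--\ref{sec-type} we assume $(\eta,\bb)\in\U$, and we decrease $\epsilon<1$ finitely many times. Positive constants $c,C$ depend only on $\M$, the boundary conditions, $m$, $g$, and $L$. The symbol $\|\cdot\|$ is the supremum norm.

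We use the variable $x=\sqrt\lambda\,s\in[0,R]$, where $R=\sqrt\lambda\,s_*$, and put
\[
r(x)=\sqrt\lambda\,a(s),\qquad B=r'/r,\qquad V=m^2/r^2,\qquad d(x)=\min\{x,R-x\}.
\]
We write $t\prec x$ if $t$ lies between $x$ and an end of $[0,R]$ nearest to $x$. The function $a'/a$ differs by a bounded function from the decreasing function $1/s$, or from $1/s-1/(s_*-s)$ in the spherical geometry. Hence
\begin{equation}\label{geom}
\begin{gathered}
|B|\le C/d,\qquad V+|B'|\le C/d^2,\qquad r(t)\le Cr(x)\ \text{ for }t\prec x,\\
B(x_2)-B(x_1)\le C/R\ \text{ for }x_1<x_2 .
\end{gathered}
\end{equation}
Equation \eqref{main} becomes
\begin{equation}\label{ode}
u''+Bu'-Vu+Q(|u|^2)u=0,\qquad Q(y)=\frac{i\Omega+f(y,\bb)}{1+i\eta}=G(y)+ie_2H(y),
\end{equation}
where
\[
e_1=\frac{\eta}{\sqrt{1+\eta^2}},\qquad e_2=\frac1{\sqrt{1+\eta^2}},\qquad H=e_2\Omega+h,\qquad G=\fR(\cdot,\bb)+e_1H .
\]
Testing \eqref{main} with $\overline\psi$ and separating real and imaginary parts gives
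\begin{equation}\label{ident}
-\int_\M\overline\psi\,\Delta_m\psi=\lambda\int_\M\fR(|\psi|^2,\bb)|\psi|^2,\qquad\int_\M H(|\psi|^2)|\psi|^2=0 .
\end{equation}
The second identity is the frequency-parameter relation of \cite{Da}.

\paragraph{The shooting map.} Consider the half of $[0,R]$ that contains the end $x_e\in\{0,R\}$. Let $E$ solve $E''+BE'=VE$ on it, as follows. At a tip take $E=\exp(\pm m\int_{R/2}^x r^{-1})$, with the sign for which $E(x_e)=0$. At a boundary take $E=\alpha_2$ and $\partial_sE=-\alpha_1$ at $s=s_*$. Then $E$ is positive away from $x_e$ and increases with $d$. As a function of $s$ it is independent of $\lambda$. For every solution of \eqref{main}, the quotient $v=u/E$ satisfies
\begin{equation}\label{volt}
v(x)=v(x_e)-\int_{x_e}^x\frac1{r(t)E(t)^2}\Big(\int_{x_e}^t rE^2\,Q(|u|^2)\,v\Big)dt .
\end{equation}
Indeed, regard $Q(|u|^2)$ as a given bounded coefficient. The kernel of \eqref{volt} is bounded by \eqref{geom}, so \eqref{volt} with $v(x_e)=1$ yields a solution of the linear equation \eqref{ode}. By reduction of order, any independent solution is unbounded at the tip or violates the boundary condition. Thus $u$ is a multiple of the first solution. This also shows that $v(x_e)$ depends continuously on the solution, and that $v(x_e)\ne0$ unless $u\equiv0$.

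We fix the gauge by $v_0:=v(0)>0$, and we put $v_1:=v(R)\in\C$. Solving the two nonlinear equations \eqref{volt} and taking the jump of $(u,\partial_su)$ at $s_*/2$ defines a map
\[
\mathcal S(v_0,v_1,\Omega;\lambda,\eta,\bb)\in\C^2
\]
near any solution. Its zeros are exactly the solutions of \eqref{main}, since an isolated singularity of a bounded solution is removable. The functions $v$, as elements of $C^1$ of the closed half intervals in $s$, are $C^3$ in the data, and they are analytic if $f$ is. The same holds for $\mathcal S$. Note that $v'(x_e)=0$.

\paragraph{Polar form.} For a principal solution we write
\[
N=A^2,\quad M=\max N,\quad\rho=A'/A,\quad k=p',\quad j=Nk,\quad w=rN,\quad\D\phi=w^{-1}(w\phi)' .
\]
Then $|k|\le L$, and $k=\im(v'/v)$ is continuous on $[0,R]$ and vanishes at both ends. Equation \eqref{ode} reads
\begin{align}
A''+BA'&=(V+k^2-G(N))A,&&\text{that is,}&\D\rho&=V+k^2+\rho^2-G(N),\label{amp}\\
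j'+Bj&=-e_2NH(N),&&\text{that is,}&\D k&=-e_2H(N).\label{flux}
\end{align}

\begin{lemma}[$C^0$-bound]\label{lem-c0}
Every principal solution satisfies $\lambda\fR(0,\bb)>\lambda_0^m$; in particular $R\ge c$. Moreover,
\[
|H|\le\epsilon M\ \text{ on }[0,M],\qquad\|H\|_{C^1[0,L]}+\|G-g\|_{C^1[0,L]}\le C\epsilon .
\]
The function $G$ has exactly one zero $y_0=1+O(\epsilon)$ in $[0,L]$, and $M<y_0$. On $[0,y_0]$ we have $G(y)\ge c(y_0-y)$ and $g'\le0$.
\end{lemma}

\begin{proof}
For small $\epsilon$ we have $\fR(y,\bb)<\fR(0,\bb)\le2$ on $(0,L]$, so the first claim follows from \eqref{ident}. By \eqref{ident}, $H$ has a zero in $[0,M]$, and $|H'|<\epsilon$. This gives the bounds on $H$ and $G-g$. By (A1--A3), the only zero of $g$ is the simple zero $y=1$, which gives the statements on $G$ and $g'$. At a maximum of $A$ we have $A'=0$ and $A''\le0$; this holds also at the boundary, because $\alpha_1,\alpha_2\ge0$. Hence $G(M)>0$ by \eqref{amp}.
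\end{proof}

\begin{lemma}[Harnack estimates]\label{lem-har}
There is a constant $d_0\in(0,1)$ such that every principal solution satisfies $R\ge8d_0$ and the following.
\begin{itemize}
\item[(i)] $|\rho|+|w'/w|\le C$ where $d\ge d_0$, and $A(t)\le3A(x)$ if $t\prec x$ and $d(x)\le d_0$.
\item[(ii)] For each $D>0$ there is a $C_D$ such that, if $d(x)\le D$, then $w(t)\le C_Dw(x)$ for $t\prec x$, and $|k(x)|\le C_De_2\epsilon M$.
\item[(iii)] $g'(N)\le g'(0)/2$ on $[0,2d_0]$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|Q|\le C$, \eqref{volt} gives a constant $d_1\le\min\{1,R/2\}$ such that $|v-v(x_e)|\le|v(x_e)|/2$ for $d\le d_1$. Hence $A(t)\le3A(x)E(t)/E(x)$ if $t\prec x$ and $d(x)\le d_1$. At the tip $0$ we have $E(t)/E(d_1)\le(t/d_1)^m$, because $r(x)\le x$. So (iii) holds for a small constant $d_0\le d_1/4$.

On $\{d\ge d_0/2\}$, \eqref{amp} gives $\rho'\le C-\rho^2/2$. If $|\rho|$ were very large at a point with $d\ge d_0$, then $\rho$ would blow up within distance $d_0/2$, forward if $\rho<0$ and backward if $\rho>0$. This is impossible since $A>0$, and (i) follows. The first part of (ii) follows from (i) and \eqref{geom}. The second follows from $wk=-e_2\int_{x_e}^xwH(N)$.
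\end{proof}

\begin{lemma}[amplitude in the bulk]\label{lem-bulk}
For each $\delta_1>0$ there is a $\delta_2>0$ such that $\epsilon\le\delta_2$, $d(x)\ge1/\delta_2$, and $|k(x)|\le\delta_2$ imply $|A(x)-1|\le\delta_1$ for every principal solution.
\end{lemma}

\begin{proof}
Consider principal solutions $u_n$ and points $x_n$ with $\epsilon_n\to0$, $d(x_n)\to\infty$, $k_n(x_n)\to0$, and $N_n(x_n)\to y$. We have to show $y=1$. The functions $U_n=u_n(x_n+\cdot)/u_n(x_n)$ satisfy $|U_n'/U_n|\le C$ on any compact set for large $n$, by Lemma \ref{lem-har}. A subsequence converges in $C^1_{\rm loc}(\R)$ to a zero-free solution of
\[
U''+g(y|U|^2)U=0,\qquad y|U|^2\le1,\qquad U(0)=1,\qquad U'(0)\in\R .
\]
Then $U$ is real, positive, and concave on $\R$. So it is constant, and $g(y)=0$.
\end{proof}

\section{Uniform estimates}\label{sec-est}

By (A3) we can fix $\delta_1\in(0,1/4]$ and $\kappa>0$ such that
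\begin{equation}\label{delta1}
g'(A^2)\le g'(1)/2,\qquad-\partial_A\big(g(A^2)A\big)\ge2\kappa\qquad\text{for }|A-1|\le\delta_1 .
\end{equation}
Take $\delta_2$ from Lemma \ref{lem-bulk} and put $D=1/\delta_2$. Equation \eqref{amp} can be written as
\[
A''+BA'=VA+\Phi(A,j),\qquad\Phi(A,j)=j^2A^{-3}-G(A^2)A .
\]
Fix $\delta\in(0,\delta_2/4]$ so small that, for small $\epsilon$ and $|j|\le2\delta$, the function $\Phi(\cdot,j)$ satisfies $\partial_A\Phi\ge\kappa$ on $[1-\delta_1,1+\delta_1]$ and has a zero $\bar A(j)$ there.

Given a principal solution, let $\mathcal Z$ be the union of those components of $\{x\in[0,R]:|j(x)|\le2\delta\}$ that contain a zero of $j$. We claim that
\begin{equation}\label{good}
|A-1|\le\delta_1\qquad\text{on }\mathcal Z\cap\{d\ge D\}.
\end{equation}
Indeed, $|k|$ does not take the value $\delta_2$ on $\mathcal Z$. Where $d\le D$ this follows from Lemma \ref{lem-har}\,(ii) for small $\epsilon$. Where $d\ge D$, Lemma \ref{lem-bulk} would give $|j|\ge\frac9{16}\delta_2>2\delta$. Each component of $\mathcal Z$ contains a zero of $k$, so $|k|<\delta_2$ on $\mathcal Z$. Now Lemma \ref{lem-bulk} gives \eqref{good}.

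\begin{lemma}[slaving of the amplitude]\label{lem-slave}
At every point of $\mathcal Z\cap(0,R)$ where $|j|\le\delta$,
\[
|A-\bar A(j)|\le C\big(|j'|+(1+d)^{-2}\big).
\]
\end{lemma}

\begin{proof}
Let $x_0$ be such a point, and put $T=d(x_0)$, $j_0=j(x_0)$, and $A_0=\bar A(j_0)$. Since $A$ is bounded, we may assume that $T\ge2D$ is larger than a suitable constant. Let $I$ be the largest closed interval containing $x_0$ on which $|x-x_0|\le T/2$ and $|j-j_0|\le\delta$. Then $I\subset\mathcal Z$ and $d\ge T/2$ on $I$, so \eqref{good} applies on $I$. Put
\[
\chi(x)=\cosh\frac{\sqrt\kappa\,(x-x_0)}2,\qquad S_A=\max_I\frac{|A-A_0|}{\chi},\qquad S_j=\max_I\frac{|j-j_0|}\chi .
\]
For large $T$ we have $\chi''+B\chi'\le\kappa\chi/2$ on $I$. We claim that
\begin{equation}\label{SA}
S_A\le C(S_j+T^{-2}).
\end{equation}
If $S_A$ is attained at an endpoint of $I$, then either $\chi\ge cT^2$ or $|j-j_0|=\delta$ there, and \eqref{SA} follows from $|A-A_0|\le1$. Otherwise, for one choice of sign, $\pm(A-A_0)-S_A\chi$ attains its maximum $0$ at an interior point. There
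\[
\tfrac12\kappa S_A\chi\ge\pm(A''+BA')=\pm\big(VA+\Phi(A,j)\big)\ge\kappa S_A\chi-CS_j\chi-CT^{-2},
\]
which again gives \eqref{SA}.

Next, subtract from \eqref{flux} its value at $x_0$:
\[
(j-j_0)'=j'(x_0)-B\,(j-j_0)-(B-B(x_0))j_0-e_2\big[NH(N)\big]_{x_0}^x .
\]
By \eqref{geom} and Lemma \ref{lem-c0}, the modulus of the right side is at most $C\chi\,(|j'(x_0)|+S_j/T+T^{-2}+\epsilon S_A)$ on $I$. Since $|\int_{x_0}^x\chi|\le C\chi(x)$, integration gives
\[
S_j\le C\big(|j'(x_0)|+S_j/T+T^{-2}+\epsilon S_A\big).
\]
For large $T$ and small $\epsilon$, this and \eqref{SA} yield $|A(x_0)-A_0|\le S_A\le C(|j'(x_0)|+T^{-2})$.
\end{proof}

\begin{lemma}[bound on the wavenumber]\label{lem-wave}
Every principal solution satisfies
\[
\|k\|\le Ce_2\epsilon M,\qquad|A-1|\le\delta_1\ \text{ on }\{d\ge D\},\qquad\sum_J\max_J|j|\le Ce_2\epsilon,
\]
where $J$ runs over the components of $\{j\ne0\}$.
\end{lemma}

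\begin{proof}
Put $\tau=e_2\epsilon$ and $\mathcal H(j)=-e_2\bar A(j)^2H(\bar A(j)^2)$. At the points covered by Lemma \ref{lem-slave}, \eqref{flux} gives
\begin{equation}\label{scalar}
|j'+Bj-\mathcal H(j)|\le C\tau\big(|j'|+(1+d)^{-2}\big).
\end{equation}
Let $J$ be a component of $\{j\ne0\}$, and let $0<\ell<\ell_J:=\min\{\delta,\max_J|j|\}$. Let $x_1<x_2$ be the first and the last point of $J$ with $|j|=\ell$. Since $j$ vanishes at both endpoints of $J$, both points belong to $\mathcal Z$, and $|j|'(x_1)\ge0\ge|j|'(x_2)$. Also $j(x_1)=j(x_2)$, so $\mathcal H$ cancels when we compare \eqref{scalar} at $x_1$ and $x_2$. We obtain
\[
|j'(x_1)|+|j'(x_2)|\le\big(B(x_2)-B(x_1)\big)\ell+C\tau\sum_{n=1,2}\big(|j'(x_n)|+(1+d(x_n))^{-2}\big).
\]
Use \eqref{geom} and absorb the terms $C\tau|j'(x_n)|$. At whichever of the two points has the smaller value of $d$, we find
\begin{equation}\label{slow}
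\big|\big(\log(|j|+\tau)\big)'\big|\le C\phi,\qquad\phi:=R^{-1}+(1+d)^{-2}.
\end{equation}
Thus $\log(|j|+\tau)$ maps the subset of $J$ where \eqref{slow} holds onto a set containing $(\log\tau,\log(\tau+\ell_J))$. Comparing measures gives
\[
\log(1+\ell_J/\tau)\le C\int_J\phi .
\]
Since $\int_0^R\phi\le3$, it follows that $\ell_J\le C\tau\int_J\phi$. For small $\epsilon$ this is less than $\delta$, so $\ell_J=\max_J|j|$. Summing over $J$ proves the third assertion.

Now $\mathcal Z=[0,R]$, and \eqref{good} is the second assertion. At points with $d\ge D$ we have $M\ge N\ge1/2$, and so $|k|\le C\tau M$. At the other points we use Lemma \ref{lem-har}\,(ii).
\end{proof}

\section{Continuation arguments}\label{sec-cont}

Fix a principal solution and put $P_0=-2Ng'(N)$ and $P=-2NG'(N)$. By Lemmas \ref{lem-c0} and \ref{lem-wave},
\begin{equation}\label{small}
0\le P_0\le CM,\qquad|P-P_0|+|Nh'(N)|+|k|/e_2\le C\epsilon M .
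\end{equation}
Keeping the factor $M$ makes the following estimates uniform also near the bifurcation point, where $M\to0$.

\begin{lemma}[amplitude operator]\label{lem-lin}
For $F_1,F_2\in C[0,R]$ there is a unique pair $\alpha,\gamma\in C[0,R]\cap C^1(0,R)$ with
\[
\gamma'+\alpha=F_1,\qquad\D\alpha+P_0\gamma=F_2,\qquad\alpha(0)=\alpha(R)=0 .
\]
It satisfies $\|\alpha\|+\|\gamma\|\le CM^{-1}(\|F_1\|+\|F_2\|)$.
\end{lemma}

\begin{proof}
Cut $[0,R]$ into intervals of length between $3d_0$ and $6d_0$. On each of them let $\alpha_0$ be a multiple of a standard bump, supported in the middle third, with the same integral as $F_1$. Put $\gamma_0=\int_0^x(F_1-\alpha_0)$. By Lemma \ref{lem-har}\,(i), $\|\alpha_0\|+\|\D\alpha_0\|+\|\gamma_0\|\le C\|F_1\|$. After subtracting $(\alpha_0,\gamma_0)$ we may assume $F_1=0$. The problem becomes
\[
-\D\gamma'+P_0\gamma=F_2,\qquad\gamma'(0)=\gamma'(R)=0 .
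\]
By Lemma \ref{lem-har}\,(ii), this can be solved as a Volterra equation from either end, with any prescribed value of $\gamma$ there. Matching at $R/2$ is a $2\times2$ linear system. It is uniquely solvable, because $F_2=0$ implies $\int w(\gamma'^2+P_0\gamma^2)=0$ and hence $\gamma=0$.

For the estimate, let $I_0=[D,R-D]$ if $R\ge2D+1$, and $I_0=[d_0,2d_0]$ otherwise. Then $P_0\ge cM$ on $I_0$. This follows from Lemma \ref{lem-wave} and \eqref{delta1} in the first case, and from Lemma \ref{lem-har}\,(i),\,(iii) in the second. The complement of $I_0$ has length at most $C$. Define
\[
\Theta'=-w^{-1}\int_0^xw\quad\text{to the left of }I_0,\qquad\Theta'=w^{-1}\int_x^Rw\quad\text{to the right of }I_0 .
\]
On $I_0$ let $\Theta'$ go linearly to zero within distance $d_0/2$ of the endpoints and vanish elsewhere. By Lemma \ref{lem-har}, $\Theta'$ and $\D\Theta'$ are bounded by $C$, and we can choose the primitive with $0\le\Theta\le C$. Outside $I_0$ we have $-\D\Theta'=1$. So $\bar\gamma=\Theta+C'/M$, with a large constant $C'$, satisfies $-\D\bar\gamma'+P_0\bar\gamma\ge1$. Testing with $w(\pm\gamma-\|F_2\|\bar\gamma)_+$ gives $|\gamma|\le\|F_2\|\bar\gamma\le C\|F_2\|/M$.

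Consequently $|\D\gamma'|\le C\|F_2\|$. On $\{d\le d_0\}$ this bounds $\gamma'$ by Lemma \ref{lem-har}\,(ii). On $\{d\ge d_0\}$, every interval of length $d_0$ contains a point with $|\gamma'|\le2\|\gamma\|/d_0$, and Gronwall's inequality applies since $|w'/w|\le C$.
\end{proof}

Consider the Riccati system
\begin{equation}\label{ric}
\gamma'+\alpha=2k/e_2+\omega\gamma,\qquad\D\alpha+P\gamma=2Nh'(N)+\omega\alpha,\qquad\omega:=2e_2k\gamma,
\end{equation}
with $\alpha(0)=\alpha(R)=0$. Move $(P-P_0)\gamma$ to the right. By \eqref{small}, on the ball $\|\alpha\|+\|\gamma\|\le1$ the right sides have size and Lipschitz constant at most $C\epsilon M$. Lemma \ref{lem-lin} and the contraction principle give a solution with
\begin{equation}\label{ricbound}
\|\alpha\|+\|\gamma\|\le C\epsilon\le\tfrac12 .
\end{equation}
We define a positive weight and the corresponding average by
\[
W=w\exp\Big(-\int_0^x\omega\Big),\qquad\langle\phi\rangle=\int_0^RW\phi\Big/\int_0^RW .
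\]

\begin{lemma}[nondegeneracy]\label{lem-nondeg}
Let $(\dot v_0,\dot v_1,\dot\Omega;0,\dot\eta,\dot\bb)$ lie in the kernel of the derivative of $\mathcal S$ at a principal solution. Let
\[
\dot Q=e_2(e_1+ie_2)\big(\dot\Omega-\dot\eta\,Q(N)-i\,\partial_\bb f(N,\bb)\cdot\dot\bb\big)
\]
be the corresponding variation of the function $Q$, evaluated at $N$. Then
\begin{equation}\label{solv}
\big\langle e_2^{-1}\im\dot Q+\gamma\re\dot Q\big\rangle=0 .
\end{equation}
Moreover, the derivative of $\mathcal S$ with respect to $(v_0,v_1,\Omega)\in\R\times\C\times\R$ is invertible.
\end{lemma}

\begin{proof}
Write the variation of $u$ as $\dot u/u=\dot v/v=X+ie_2Y$ with real $X$ and $Y$. These functions belong to $C^1[0,R]$, and their derivatives vanish at both ends. Linearizing \eqref{ode} gives
\begin{align}
\D X'&=PX+2e_2kY'-\re\dot Q,\label{linX}\\
\D Y'&=-2(k/e_2)X'-2Nh'(N)X-e_2^{-1}\im\dot Q .\notag
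\end{align}
Put $Z=Y'+\alpha X+\gamma X'$, so that $\D Z=\D Y'+(\D\alpha)X+(\alpha+\gamma')X'+\gamma\D X'$. By \eqref{ric},
\[
\D Z=\omega Z-\big(e_2^{-1}\im\dot Q+\gamma\re\dot Q\big),\quad\text{that is,}\quad(WZ)'=-W\big(e_2^{-1}\im\dot Q+\gamma\re\dot Q\big).
\]
Since $Z(0)=Z(R)=0$, integration gives \eqref{solv}.

Now let $\dot\eta=0$ and $\dot\bb=\mathbf0$. Then \eqref{solv} reads $\dot\Omega\langle1+e_1\gamma\rangle=0$. Hence $\dot\Omega=0$, $\dot Q=0$, and $Z=0$; that is, $Y'=-\alpha X-\gamma X'$. By \eqref{linX}, the pair $(-X',X)$ solves the system of Lemma \ref{lem-lin} with $F_1=0$ and $F_2=(P_0-P)X-2e_2kY'$. Therefore $\|X\|+\|X'\|\le C\epsilon(\|X\|+\|X'\|)$. So $X=0$ and $Y'=0$. Finally $Y(0)=0$, because $v_0$ and $\dot v_0$ are real. Thus $\dot v_0=\dot v_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}\,\textup{(i)}]
The condition on $\lambda$ is necessary by Lemma \ref{lem-c0}. The set
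\[
\mathcal P=\{(\lambda,\eta,\bb):(\eta,\bb)\in\U,\ \lambda\fR(0,\bb)>\lambda_0^m\}
\]
is open and connected. Let $\Sigma$ be the set of data $(v_0,v_1,\Omega;\lambda,\eta,\bb)$ of principal solutions, and let $\Pi:\Sigma\to\mathcal P$ be the projection.

\emph{$\Pi$ is a local homeomorphism.} For a principal solution, $v$ has no zero on the closed half intervals, and $M<L$ and $\|k\|<L$ by Lemmas \ref{lem-c0} and \ref{lem-wave}. Hence all nearby zeros of $\mathcal S$ are principal. Lemma \ref{lem-nondeg} and the implicit function theorem give the claim.

\emph{$\Pi$ is proper.} Test \eqref{amp} with the positive radial part of the principal eigenfunction. This shows that $\lambda_0^m/\lambda$ is a weighted mean of $G(N)-k^2\ge\fR(0,\bb)-CM$. So $M$ is bounded away from zero over a compact subset of $\mathcal P$. Over such a set $R$ and $\Omega$ are bounded, and by Lemma \ref{lem-har} and its proof $|v|$ is bounded above and away from zero. By \eqref{volt}, each sequence of such solutions has a subsequence for which $v$ converges in $C^1$. The limit is principal.

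It follows that all fibers of $\Pi$ have the same finite cardinality. The fiber over $(\lambda,0,\mathbf0)$ contains the principal vortex. Each of its elements has $\Omega=0$ and $k=0$ by \eqref{ident} and \eqref{flux}, and $0<A\le1$ on $(0,R)$. For two such amplitudes we use the argument of Brezis and Oswald \cite{BO}. The function $\phi=\log(A_1/A_2)$ satisfies $(rA_1A_2\phi')'=-rA_1A_2\,(g(A_1^2)-g(A_2^2))$. Testing with $2\sinh\phi$ gives
\[
\int_0^Rr(A_1^2+A_2^2)\phi'^2=\int_0^Rr\big(g(A_1^2)-g(A_2^2)\big)(A_1^2-A_2^2)\le0 .
\]
So $A_1/A_2$ is constant and $g(A_1^2)=g(A_2^2)$. Since $g'(0)<0$, we get $A_1=A_2$ near the tip, and hence everywhere.

Thus $\Pi$ is bijective, and its inverse is as smooth as $\mathcal S$. Smoothness with values in $H^2$ follows from $\psi=-\lambda\Delta_m^{-1}(Q(|\psi|^2)\psi)$.
\end{proof}

\section{Types of pattern}\label{sec-type}

\begin{proof}[Proof of Theorem \ref{thm-gen}\,\textup{(ii)} and \textup{(iii)}]
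We abbreviate $G=G(N)$ and $H=H(N)$; recall that $G>0$. By \eqref{solv} with $\dot\eta=1$ and $\dot\bb=\mathbf0$,
\begin{equation}\label{deta}
\partial_\eta\Omega\;\langle1+e_1\gamma\rangle=\big\langle(1+e_1\gamma)G+(e_1-e_2^2\gamma)H\big\rangle .
\end{equation}
We apply the formula $\int W\D\phi=[W\phi]_0^R+\int W\omega\phi$ to \eqref{amp} and \eqref{flux}. The boundary term is nonpositive for $\phi=\rho$ and zero for $\phi=k$. Since $|\omega|\le|k|$, we obtain
\[
\langle G\rangle\ge\langle V+k^2+\rho^2-\omega\rho\rangle\ge\tfrac12\langle k^2\rangle,\qquad|\langle H\rangle|=2|\langle\gamma k^2\rangle|\le C\epsilon\langle G\rangle .
\]
By Lemma \ref{lem-c0}, $|H-H(y_0)|\le\epsilon(y_0-N)\le C\epsilon G$. Hence $|H(y_0)|\le C\epsilon\langle G\rangle$, and then $\langle|H|\rangle\le C\epsilon\langle G\rangle$. By \eqref{ricbound}, the right side of \eqref{deta} is at least $(1-C\epsilon)\langle G\rangle>0$. This proves (ii).

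By \eqref{flux}, $k\equiv0$ if and only if the function $H$ vanishes on $[0,M]$. By \eqref{ident}, this holds if and only if $h$ is constant on $[0,M]$. This proves (iii).

For the last assertion of the theorem, (ii) allows at most one $\eta\in(-\epsilon_0,\epsilon_0)$ with $\Omega=0$. By (iii), a vortex requires $\eta=\partial_y\fI(0,\bb)/\partial_y\fR(0,\bb)$.
\end{proof}

For the cubic equation we put
\[
z=\frac{1+i\beta}{1+i\eta},\qquad\bar N=\int_\M|\psi|^4\Big/\int_\M|\psi|^2 .
\]
By \eqref{ident}, every nontrivial solution, for arbitrary $(\eta,\beta)\in\R^2$, satisfies
\begin{equation}\label{cubid}
0<\bar N<1,\qquad\Omega=(1-\bar N)\eta+\bar N\beta,\qquad Q(y)=1-\bar N+z(\bar N-y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-cub}]
For (i), the first claim is Theorem \ref{thm-gen}\,(iii). By \eqref{solv},
\[
\partial_\beta\Omega\;\langle1+e_1\gamma\rangle=\langle(1+e_1\gamma)N\rangle>0 .
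\]
Along the curve $\beta=\eta+\sigma\sqrt{1+\eta^2}$ with $|\sigma|<\epsilon<1$, both parameters increase from $-\infty$ to $\infty$. So $\Omega$ has positive derivative along this curve, and it changes sign by \eqref{cubid}. Its unique zero depends analytically on $\sigma$ and is the origin for $\sigma=0$. The resulting arc has slope $d\eta/d\beta=-\partial_\beta\Omega/\partial_\eta\Omega<0$.

For (ii), the upper bound follows from Lemma \ref{lem-wave}. For the lower bound we first show that
\begin{equation}\label{nu}
\liminf_{\lambda\to\infty}\,(1-\bar N)>0 .
\end{equation}
The argument is a rigorous form of the Cole-Hopf substitution of the formal theory; see \cite{Ha}. Let $\theta=\arg z$, so that $\sin\theta\ne0$. By \eqref{cubid}, $\im(e^{-i\theta}Q)=-(1-\bar N)\sin\theta$. Thus \eqref{amp} and \eqref{flux} give
\[
\D(k\cos\theta-\rho\sin\theta)+\sin\theta\,\big(V+k^2+\rho^2-(1-\bar N)\big)=0 .
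\]
Hence $q=\sin\theta\,(k\cos\theta-\rho\sin\theta)$ satisfies $\D q+q^2+\sin^2\theta\,(V-(1-\bar N))\le0$. Testing with $w\phi^2$, where $\phi\in C_c^1(0,R)$, yields
\[
\sin^2\theta\int w\big(V-(1-\bar N)\big)\phi^2\le\int w(2q\phi\phi'-q^2\phi^2)\le\int w\phi'^2 .
\]
By stretching a bump in the variable $\log x$, we can fix a nonzero $\phi\in C_c^1(D,\infty)$ with $8\int x\phi'^2\le m^2\sin^2\theta\int\phi^2/x$. On its support $r\to x$ as $\lambda\to\infty$, and $1/2\le N\le2$ for large $\lambda$. This gives \eqref{nu}.

Next, $R^{-1}\int_0^Rk^2$ stays away from zero as $\lambda\to\infty$. Otherwise, along a sequence, there are intervals in $[R/3,2R/3]$ whose length tends to infinity and on which $\int k^2\to0$. Centering at their midpoints, we obtain in the limit a solution of $u''+Q(|u|^2)u=0$ on $\R$ with $|u|\ge3/4$ and $k\equiv0$. Here $Q$ is given by \eqref{cubid} with the limiting value of $\bar N$. The imaginary part of the equation gives $N\equiv\bar N$. The real part then gives $\bar N=1$, contrary to \eqref{nu}.

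Finally, $p$ is monotone on each component $J$ of $\{j\ne0\}$. By Lemma \ref{lem-wave},
\[
\frac12\int_0^Rk^2-C\le\sum_J\int_Jjk\le(\max p-\min p)\sum_J\max_J|j|\le C(\max p-\min p).
\]
Since $R=\sqrt\lambda\,s_*$, the lower bound follows.
\end{proof}

\section{Limits of continuation}\label{sec-opt}

We use twice the following fact. Along a continuous family of nontrivial real solutions, the number of zeros of $u$ in $(0,s_*)$ is constant. Indeed, these zeros are simple, and $v$ does not vanish at the ends.

\begin{proof}[Proof of Theorem \ref{thm-opt}\,\textup{(i)}]
Choose a smooth $g$ satisfying (A1--A2) that is positive on $[0,1/4)$ and zero on $[1/4,1]$. Let $f=g+b_1\phi_1+b_2\phi_2$, where the smooth functions $\phi_1,\phi_2\ge0$ are positive exactly on $(0,1)$ and on $(1/2,1)$, respectively. Fix $t>0$. Suppose that, for a sequence $\lambda\to\infty$, there are continuations over $\{\eta=0,\ \bb\in[0,t]^2\}$.

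By \eqref{ident} and \eqref{volt}, $\Omega=0$ and $u$ is real, hence positive. The maximum principle gives $f(M,\bb)>0$. So $M<1$ throughout, $M<1/4$ at $\bb=\mathbf0$, and $M\notin[1/4,1/2]$ when $b_1=0$. By continuity, $M<1/4$ at $\bb=(0,t)$.

Since $f\ge0$ on $[0,1]$ and $k=0$, the proofs of Lemma \ref{lem-har}\,(i) and Lemma \ref{lem-bulk} apply with $f$ in place of $g$. They show that $f(y,\bb)=0$ for every limit point $(y,\bb)$ of $(u(s_*/2)^2,\bb)$ as $\lambda\to\infty$. At $\bb=(t,t)$ this forces $u(s_*/2)^2\to1$. Hence for large $\lambda$ there is a $b_1\in(0,t)$ with $u(s_*/2)^2=3/4$ at $\bb=(b_1,t)$. This contradicts $f(3/4,(b_1,t))\ge t\phi_2(3/4)>0$.
\end{proof}

For the rest of this section we are in the setting of Theorem \ref{thm-opt}\,(ii), and $u$ is a function of $s$. Suppose that continuations over $\R^2$ exist for a sequence $\lambda\to\infty$. On $\U$ they coincide with the principal solutions, since the set where they do is closed, and it is open by the proof of Theorem \ref{thm-gen}\,(i).

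The map $(\eta,\beta)\mapsto z$ is a homeomorphism from $\{\beta>\eta\}$ onto the upper half plane. Its inverse is given by $\eta=(\re z-1)/\im z$ and $\beta=\im z+\eta\re z$. The set $\U$ corresponds to $|z-1|<\epsilon$, and $z=e^{i\theta}$ corresponds to $\beta=-\eta=\tan(\theta/2)$. By \eqref{ident} and \eqref{cubid},
\begin{equation}\label{zeq}
\Delta_m\psi+\mu\psi=\lambda z|\psi|^2\psi,\qquad\mu=\lambda(1-\bar N+z\bar N),\qquad\int_\M|\nabla\psi|^2=\lambda(1-\bar N)\int_\M|\psi|^2 .
\end{equation}
Since $u'(s_*)=0$, we have $u(s_*)\ne0$. We now use the gauge $u(s_*)>0$.

\begin{lemma}[passage to the focusing equation]\label{lem-focus}
Fix $\lambda$. Along some sequence $\theta\nearrow\pi$, the solutions at $z=e^{i\theta}$ converge in $C^1(\M)$ to a solution of \eqref{zeq} with $z=-1$ that satisfies $u>0$ and $u'>0$ on $(0,s_*)$.
\end{lemma}

\begin{proof}
Put $t=\int_\M|\psi|^2$ and $\phi=u/\sqrt t$. By the Cauchy-Schwarz inequality, $t\le\bar N\operatorname{Vol}(\M)$. By \eqref{zeq}, $\phi e^{im\varphi}$ is bounded in $H^1$. For $|z|\le1$ it is therefore bounded in every $W^{2,p}$, $p<\infty$, and precompact in $C^1$. We have
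\begin{equation}\label{phieq}
(a\phi')'=aq\phi,\qquad q=m^2/a^2-\mu+\lambda zt|\phi|^2 .
\end{equation}
The quadruples $(z,\mu,t,\phi)$ over the chord from $e^{i\vartheta}$ to $e^{i(\pi-\vartheta)}$ form a compact connected set. Along a sequence $\vartheta\searrow0$ these sets converge in the Hausdorff distance to a compact connected set $\Gamma$. Its points are nontrivial solutions of \eqref{phieq} with $z\in[-1,1]$ and with $\mu$ and $\phi$ real. It contains the principal vortex at $z=1$. Hence $\phi>0$ on $(0,s_*]$ throughout $\Gamma$.

Let $\Gamma'\subset\Gamma$ be the closed set where $z\ge0$ or $\phi$ is nondecreasing. At a point of $\Gamma'$ with $z\le0$, the function $q$ is nonincreasing, because $a'\ge0$, and it tends to $+\infty$ at the tip. Since $a\phi'$ vanishes at both ends, \eqref{phieq} gives $q(s_*)<0$ and $\phi'>0$ on $(0,s_*)$. All nearby points of $\Gamma$ then satisfy $\phi'>0$ on $(0,s_*)$ as well: near the two ends by the sign of $q$, and in between by $C^1$-closeness. So $\Gamma'$ is open, and $\Gamma'=\Gamma$.

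Take a limit point in $\Gamma$ of the quadruples over $e^{i(\pi-\vartheta)}$. It has $z=-1$. If $t=0$ there, then $\bar N=t\int_\M\phi^4=0$ and $\mu=\lambda$. Then $\lambda>\lambda_0^m$ would have a positive eigenfunction, which is impossible. So $t>0$.
\end{proof}

For $\theta\in(0,\pi]$ define $\xi\ge0$ by $\theta=\pi-\arctan\xi-\arctan(\xi/2)$, and put
\[
\zeta=-(1-i\xi)(2-i\xi)=\xi^2-2+3i\xi,\qquad\mu_\xi=-(1-i\xi)^2=\xi^2-1+2i\xi .
\]
Then $\arg\zeta=\theta$. The pulse $U=(\sech x)^{1-i\xi}$ of \cite{HS,PS} solves
\begin{equation}\label{line}
U''+\hat\mu U=\zeta|U|^2U\quad\text{on }(-\infty,0],\qquad U(0)=1,\quad U'(0)=0,
\end{equation}
with $\hat\mu=\mu_\xi$. We measure the distance from the pulse by
\[
\dist=|\hat\mu-\mu_\xi|+\sup_x\big||U(x)|-\sech x\big| .
\]
For a solution of \eqref{zeq} with $z=e^{i\theta}$ we use the same quantity, with
\[
\Lambda^2=\lambda u(s_*)^2/|\zeta|,\qquad\hat\mu=\mu/\Lambda^2,\qquad U(x)=u(s_*+x/\Lambda)/u(s_*),\quad-\Lambda s_*\le x\le0 .
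\]
As $\Lambda\to\infty$, the equation for $U$ converges to \eqref{line} on compact sets.

\begin{lemma}[boundary spike]\label{lem-spike}
For the solutions with $z=-1$ in Lemma \ref{lem-focus}, $\dist\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Here $\xi=0$, $\zeta=-2$, and $\mu=\lambda(1-2\bar N)$. Testing with the principal eigenfunction gives $\mu<\lambda_0^m$. Hence $2\Lambda^2\ge\lambda\bar N>(\lambda-\lambda_0^m)/2$, and $\mu\ge-\lambda\bar N\ge-2\Lambda^2$. Along a subsequence we obtain a nondecreasing solution $0\le U\le1$ of \eqref{line} with $\hat\mu\in[-2,0]$. It tends to an equilibrium as $x\to-\infty$. A positive equilibrium is a center, so either $U(-\infty)=0$, or $U\equiv1$ and $\hat\mu=-2$.

To exclude the second case, differentiate the equation for $u$. Since $a'\ge0$, the positive function $F=au'$ satisfies
\[
a(F'/a)'\le(m^2/a^2-\mu-3\lambda u^2)F .
\]
After rescaling, the coefficient on the right tends to $-4$ on $-5\le x\le-1$. By Sturm comparison $F$ has a zero there, a contradiction.

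So $U(-\infty)=0$. The first integral $U'^2+\hat\mu U^2+U^4=0$ gives $\hat\mu=-1$ and $U=\sech x$. By monotonicity, the convergence is uniform.
\end{proof}

\begin{lemma}[isolation of the pulse]\label{lem-iso}
For each $\theta_0\in(0,\pi)$ there is a $\delta_0>0$ with the following property. If $\theta\in[\theta_0,\pi]$ and $U$ solves \eqref{line} with $U(-\infty)=0$ and $\dist\le\delta_0$, then $\dist=0$.
\end{lemma}

\begin{proof}
Write $\hat\mu=\hat\mu_1+i\hat\mu_2$, $N=|U|^2$, and $j=\im(\overline UU')$. From \eqref{line} we get
\[
j'=(3\xi N-\hat\mu_2)N,\qquad N'''=\big(6(\xi^2-2)N-4\hat\mu_1\big)N'+4(3\xi N-\hat\mu_2)j .
\]
Hence $y=j+\xi N'/2$ satisfies the exact linear equation
\begin{equation}\label{exact}
y''+2\xi(\hat\mu_2-3\xi N)y=\mathcal EN',\qquad y(0)=0,\qquad\mathcal E:=\im(\overline{\mu_\xi}\,\hat\mu).
\end{equation}
Suppose that there is a sequence of solutions with $0<\dist\to0$. We may assume that $\xi$ converges. The eigenvalues $\pm\sqrt{-\hat\mu}$ of \eqref{line} at $U=0$ have real parts tending to $\pm1$. Outside a fixed compact interval, $|U|$ and hence $|U'|$ are uniformly small. So the unstable manifold theorem gives $|U|+|U'|\le Ce^{x/2}$, uniformly along the sequence. Consequently $y$ and $y'$ are $O(e^x)$, and
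\[
y(x)=\int_{-\infty}^xK(x-t)\big(6\xi^2Ny+\mathcal EN'\big)(t)\,dt,
\]
where $K''+2\xi\hat\mu_2K=0$, $K(0)=0$, and $K'(0)=1$. The limit of $2\xi\hat\mu_2$ is nonnegative, so $|K(t)|\le Ce^{t/2}$ for $t\ge0$. By Gronwall's inequality and dominated convergence, this Volterra equation has a unique bounded solution, which depends continuously on its coefficients along the sequence.

Suppose first that $\mathcal E\ne0$ along a subsequence. Then $y/\mathcal E$ converges to the solution $y_*$ of
\[
y_*''+\xi^2(4-6S)y_*=S',\qquad S=\sech^2x,
\]
that is $O(e^x)$ at $-\infty$, and $y_*(0)=0$. For $x<0$ we can compute $y_*$. Put $T=-\tanh x=\sqrt{1-S}$. We have $S'=2TS$ and $(TS^n)''=4n^2TS^n-(2n+1)(2n+2)TS^{n+1}$. Hence
\[
y_*=T\sum_{n\ge1}c_nS^n,\qquad c_1=\frac1{2(1+\xi^2)},\qquad\frac{c_{n+1}}{c_n}=\frac{(2n+1)(2n+2)+6\xi^2}{(2n+2)^2+4\xi^2}\ge\frac{2n+1}{2n+2},
\]
and the series converges for $S<1$. The Taylor coefficients of $(1-S)^{-1/2}-1$ start with $1/2$ and have the ratios $(2n+1)/(2n+2)$. Therefore $y_*\ge(1-T)/(1+\xi^2)$. Letting $x\nearrow0$ gives $y_*(0)>0$, a contradiction.

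So $\mathcal E=0$ eventually. Then $\hat\mu=t\mu_\xi$ with $t\in\R$, and $y\equiv0$. Now $0=y'(0)=(1-t)\xi(1+\xi^2)$ gives $t=1$ if $\xi>0$. If $\xi=0$, the first integral $|U'|^2-tN+N^2=0$ gives $t=1$. Thus $U$ is the pulse, by uniqueness for \eqref{line}. This contradicts $\dist>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-opt}\,\textup{(ii)}]
Let $\theta_0=\epsilon/2$, and follow the continuation along $z=e^{i\theta}$, $\theta_0\le\theta<\pi$. Then $\dist$ is a continuous function of $\theta$. Wherever $\dist\le1$, we have $|U|\le2$ and so $\lambda\bar N\le4|\zeta|\Lambda^2$. By \eqref{zeq},
\begin{equation}\label{Lam}
\lambda\le|\mu|+2\lambda\bar N\le C(\theta_0)\Lambda^2\qquad\text{if }\dist\le1 .
\end{equation}
At $\theta=\theta_0$ the solution is principal. For large $\lambda$, Lemmas \ref{lem-c0} and \ref{lem-wave} give $|U|\ge1/2$ at $x=-\Lambda s_*/2$. Together with \eqref{Lam}, this shows that $\dist>1/4$ at $\theta_0$ for large $\lambda$.

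The numbers $\mu_\xi$ with $\theta\in[\theta_0,\pi]$ form a compact subset of $\C\setminus[0,\infty)$. For $\hat\mu$ near this set, $(\Delta+\hat\mu)^{-1}$ on $\R^2$ is the convolution with a kernel of uniformly bounded $L^1$-norm. We can therefore fix $0<\delta_*<\min\{\delta_0,1/4\}$ such that
\begin{equation}\label{plane}
\Delta\Psi+\hat\mu\Psi=\zeta|\Psi|^2\Psi\ \text{ on }\R^2,\qquad|\Psi|\le\delta_*,\qquad|\hat\mu-\mu_\xi|\le\delta_*
\end{equation}
imply $\Psi=0$.

By Lemmas \ref{lem-focus} and \ref{lem-spike}, for each large $\lambda$ we have $\dist<\delta_*$ at some $\theta$ near $\pi$. Hence $\dist=\delta_*$ at some $\theta_\lambda\in(\theta_0,\pi)$. Let $U_\lambda$ be the corresponding profile. By \eqref{Lam}, $\Lambda\to\infty$. Along a subsequence, $\theta_\lambda$ and $\hat\mu$ converge, and $U_\lambda$ converges locally uniformly to a solution $U$ of \eqref{line}.

Let $x_\lambda\to-\infty$ along any further subsequence. Dilate $\M$ by the factor $\Lambda$ about a point with coordinate $x_\lambda$. The distance of this point from the boundary tends to infinity, so the dilated surfaces converge locally to the plane. By elliptic estimates, a subsequence of the functions $\psi/u(s_*)$ converges locally uniformly to a solution of \eqref{plane}. Hence $U_\lambda(x_\lambda)\to0$. This proves
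\[
\lim_{X\to\infty}\ \limsup_{\lambda\to\infty}\ \sup_{x\le-X}|U_\lambda(x)|=0 .
\]
Therefore $U(-\infty)=0$, and the limit $U$ has $\dist=\delta_*$. This contradicts Lemma \ref{lem-iso}.
\end{proof}

\section{Discussion and outlook}\label{sec-disc}

The principal vortices continue over a set of parameters that is independent of the size of the surface. On the Neumann disk this set cannot be enlarged to the whole plane. Theorem \ref{thm-opt}\,(ii) concerns continuous families only, and it does not exclude spiral waves at any particular parameter value.

Three questions remain. First, our $\epsilon$ is not explicit, because Lemma \ref{lem-bulk} uses compactness. We do not know its optimal value, even for one-armed spirals on the disk. Second, the proof of Theorem \ref{thm-opt}\,(ii) uses a spike at the boundary, and it does not cover Dirichlet or Robin boundary conditions. Third, Lemma \ref{lem-nondeg} excludes stationary bifurcations within the $m$-armed Ansatz throughout $\U$, but it does not decide the stability of the principal spirals.

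\end{document}
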